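\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcH{\mathcal{H}}
\def\msG{\mathscr{G}}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\LIM}{LIM}

\numberwithin{equation}{section}

\begin{document}
\title[Carpet like fractals with two nearly equal ratios]{Sierpinski carpet like fractals with two nearly equal ratios and no standard self-similar energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 28A80, 31E05.}
\keywords{Sierpinski carpet like fractals, Dirichlet forms, $p$-energies, sub-Gaussian heat kernel estimate}

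\begin{abstract}
For every rational $\lambda>1$ and every $P<\infty$, we construct Sierpinski carpet like fractals with only two contraction ratios, of quotient $\lambda$, which carry no standard self-similar $p$-energy for any $1<p\leq P$, and no sub-Gaussian diffusion with respect to the Hausdorff measure. They are dense among all Sierpinski carpet like fractals. It is known that $\lambda=1$ is impossible. We show that $P=\infty$ is impossible as well: every Sierpinski carpet like fractal carries a standard self-similar $p$-energy for all large $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Diffusions with sub-Gaussian heat kernel estimates on Sierpinski carpets were first obtained by Barlow and Bass \cite{BB,BB2,BB3}, and Kusuoka and Zhou \cite{KZ} constructed self-similar Dirichlet forms from energies on cell graphs. Both approaches use the local symmetry of the carpets. Cao and Qiu \cite{CQ1} removed this requirement for unconstrained Sierpinski carpets (USC), whose cells may leave the grid but all have the same size.

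When different sizes are allowed, one arrives at the Sierpinski carpet like fractals (LSC). Cao and Qiu \cite{CQ2} found an LSC with no standard self-similar Dirichlet form, that is, none whose renormalization factors are a common power $\rho_i^\theta$ of the contraction ratios. Their example has three ratios, the largest being more than $150$ times the smallest, and the contradiction comes from the bounds $\theta\leq\frac12$ and $\theta\geq0.5002$. The published version of \cite{CQ2} also excludes sub-Gaussian diffusions that are not self-similar. In the positive direction, Cao, Qiu and Wang \cite{CQW} proved existence for a class of carpets all of whose first level cells touch the boundary.

The same questions make sense for $p$-energies, which were constructed on carpets by Shimizu \cite{Sh}, Kigami \cite{Ki}, and Murugan and Shimizu \cite{MS}. Cao and Chen \cite{CC} showed that Kigami's sufficient condition, conductive homogeneity, can hold for one $p$ and fail for another. The failures they exhibit occur below the Ahlfors regular conformal dimension, which for an LSC is less than $2$.

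One may then ask how unequal the cells must be for existence to fail, and for which $p$ it can fail. This paper has two results.

The first, Theorem \ref{thm31}, strengthens the counter-example of \cite{CQ2}. Given a rational $\lambda>1$, numbers $P\geq2$ and $0<\eps<\frac12$, and any LSC $K_0$, we construct an LSC within Hausdorff distance $\eps$ of $K_0$ which has \emph{only two ratios, $\rho$ and $\rho/\lambda$, and no standard self-similar $p$-energy for any $1<p\leq P$}. The energy is not assumed to share the symmetries of the square. The two conflicting bounds are now
\[\theta<p-2+\eps\qquad\text{and}\qquad\theta>p-1-\eps .\]
Likewise, on this fractal the lower half of the sub-Gaussian estimate alone forces the walk dimension $\beta$ below $2+\eps$, and the upper half alone forces it above $3-2\eps$. These are the two ends of the range $2\leq\beta\leq3$ that general theory permits on an LSC \cite{GHL}. In particular, the existence theorem of \cite{CQ1} does not extend to LSC with $\max\rho_i/\min\rho_i\leq\lambda$ for any $\lambda>1$.

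The second, Theorem \ref{thm41}, shows that no example works for all $p$ at once: \emph{every LSC has a standard self-similar $p$-energy for all $p\geq200(\min_i\rho_i)^{-4}$}. This applies to the example of \cite{CQ2} too.

We briefly describe the proofs. The plan of setting a well conducting interior against a badly conducting border is taken from \cite{CQ2}, where the border is weakened by tiny cells placed at the corners of large ones. Here the interior is attached to the border only near the midpoints of the four sides. Neighboring border cells of different sizes have different midpoints, so their interiors miss each other, however close the sizes are. To exploit this on all scales we use that thick Cantor sets have a large intersection, in the spirit of \cite{HKY}, together with a variant of the building bricks of \cite{CQ1}.

For large $p$, functions of finite energy are almost Lipschitz. If the resistance between two boundary points were negligible, then copies of this pair would give shortcuts along the sides of every cell, and only constants are almost Lipschitz and compatible with all these shortcuts. Relations of this kind appear in the work of Sabot \cite{Sa} on finitely ramified sets. We then extend Lipschitz boundary values by means of weights on chains of cells, as in the theory of combinatorial modulus \cite{BK}, and finish along the lines of \cite{KZ,CQ1,Ki}.

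Section \ref{sec2} contains the definitions. The counter-examples are built in Section \ref{sec3}, and the existence theorem is proved in Section \ref{sec4}.

\section{Sierpinski carpet like fractals}\label{sec2}
Let $\square=[0,1]^2$, with vertices $q_1=(0,0)$, $q_2=(1,0)$, $q_3$, $q_4$ in cyclic order, and let $\msG$ be its group of isometries.

\begin{definition}[\cite{CQ2}]\label{def21}
Let $F_ix=\rho_ix+c_i$, $1\leq i\leq N$, where $\rho_i>0$ and $\sum_i\rho_i^2<1$. Suppose that the squares $\square_i=F_i\square$ lie in $\square$, have disjoint interiors and are permuted by $\msG$, and that their union is connected and contains $\partial\square$. The attractor $K=\bigcup_iF_iK$ is called a \emph{Sierpinski carpet like fractal} (LSC).
\end{definition}

We read the symmetry condition of \cite{CQ2} as a condition on the family of squares, so that $K$ is $\msG$-invariant. An LSC with a single ratio is a USC. Note that $\partial\square\subset K$. A square $\square_i$ meeting $\partial\square$ has four distinct images under rotations, so it has $\rho_i<\frac12$.

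Let $W_*$ be the set of finite words in $\{1,\dots,N\}$. For $w=w_1\cdots w_n$, put $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$, $\rho_w=\rho_{w_1}\cdots\rho_{w_n}$, $\square_w=F_w\square$ and $K_w=F_wK=K\cap\square_w$. Let $\rho_*=\min_i\rho_i$. We set $\Lambda_r=\{\emptyset\}$ for $r\geq1$, and
\[\Lambda_r=\{w_1\cdots w_n:\ \rho_{w_1\cdots w_n}\leq r<\rho_{w_1\cdots w_{n-1}}\},\qquad 0<r<1.\]
For $r\leq1$, the squares of $\Lambda_r$ have disjoint interiors and sides in $(\rho_*r,r]$. We write $d_H$ for the Hausdorff dimension of $K$ and $\mu$ for the normalized Hausdorff measure. Thus $\mu(K_w)=\rho_w^{d_H}$, and balls of radius $r$ have measure at most $Cr^{d_H}$. Here and below, $c$ and $C$ are positive constants that do not depend on the scales or on the functions being estimated.

For $p>1$ and a bounded function $f$ on $K$, let $\osc(f,A)=\sup_Af-\inf_Af$ and
\[E_r(f)=\sum_{w\in\Lambda_r}\osc(f,K_w)^p.\]
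These sums are $\msG$-invariant, and
\begin{equation}\label{eqn21}
E_r(f)=\sum_{w\in\Lambda_s}E_{r/\rho_w}(f\circ F_w),\qquad r\leq s.
\end{equation}

\begin{lemma}\label{lemma22}
For $s\leq1$ and $v\in\Lambda_s$, let $\omega_v=\osc(f,\{x\in K:\dist(x,K_v)\leq3s\})$. Then $\sum_{v\in\Lambda_s}\omega_v^p\leq CE_s(f)$.
\end{lemma}
\begin{proof}
It suffices to join any $x,y\in K$ by a path in $K$ of length at most $C|x-y|$. Indeed, $\omega_v$ is then at most the sum of $\osc(f,K_w)$ over the boundedly many $w\in\Lambda_s$ with $\dist(K_w,K_v)\leq Cs$.

The set $G=\bigcup_i\partial\square_i$ is a connected finite union of segments, so it has this path property. By passing through the sets $F_wG$ along an address, we join any two points of a cell $K_w$ by a path of length at most $C\rho_w$. A point of $K$ at distance $t>0$ from $\partial\square$ lies in a cell of $\Lambda_{t/\rho_*}$ that meets $\partial\square$, so it is joined to $\partial\square$ by a path of length at most $Ct$. If $x\in K_i$ and $y\in K_j$ with $i\neq j$, the segment from $x$ to $y$ meets $\partial\square_i$ and $\partial\square_j$. Hence both points are joined to $G$, and so to each other, by paths of length at most $C|x-y|$. The general case follows by scaling.
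\end{proof}

\begin{definition}\label{def23}
A \emph{$p$-energy} on $K$ is a functional $\mcE:L^p(K,\mu)\to[0,\infty]$, with domain $\mcF=\{\mcE<\infty\}$, such that

(E1) $\mcE$ is lower semicontinuous, $\mcF$ is a linear space, and $\mcE^{1/p}$ is a seminorm on $\mcF$;

(E2) $\mcE(f)=0$ if and only if $f$ is constant;

(E3) $\mcE((f\vee0)\wedge1)\leq\mcE(f)$;

(E4) $\mcF\cap C(K)$ is dense in $C(K)$.

\noindent It is \emph{self-similar} with \emph{factors} $r_1,\dots,r_N\in(0,\infty)$ if, as an identity in $[0,\infty]$,
\begin{equation}\label{eqn22}
\mcE(f)=\sum_{i=1}^Nr_i^{-1}\mcE(f\circ F_i),\qquad\forall f\in C(K).
\end{equation}
It is \emph{standard} if in addition $r_i=\rho_i^\theta$ for some $\theta\in\mathbb R$.
\end{definition}

A regular conservative irreducible Dirichlet form on $L^2(K,\mu)$ is a $2$-energy; for (E2) see \cite[Theorem 2.1.11]{CF}. So the standard self-similar Dirichlet forms of \cite{CQ2} are standard self-similar $2$-energies. By (E1)--(E4), for any two disjoint closed sets there is a continuous function in $\mcF$ equal to $0$ on one and to $1$ on the other.

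For a heat kernel $p_t(x,y)$ with respect to $\mu$, and $\beta>1$, the two halves of the sub-Gaussian estimate are
\begin{align}
p_t(x,y)&\geq c\,t^{-d_H/\beta}\exp\Big(-C\big(|x-y|^\beta/t\big)^{\frac1{\beta-1}}\Big),\label{eqn23}\\
p_t(x,y)&\leq C\,t^{-d_H/\beta}\exp\Big(-c\big(|x-y|^\beta/t\big)^{\frac1{\beta-1}}\Big),\label{eqn24}
\end{align}
for $0<t\leq1$ and almost all $x,y\in K$.

\section{The counter-examples}\label{sec3}
Fix an LSC $K_0$, a rational $\lambda>1$, $P\geq2$ and $0<\eps<\frac12$. Put $\eta=\frac12\min\{1,\lambda-1\}$. Choose an integer $b>36$, and then a positive integer $M$ with $M/\lambda\in\mathbb Z$, so that
\[\alpha:=\frac{\log(b-36)}{\log b}\qquad\text{and}\qquad\tau:=\frac1{1+2M(1+1/\lambda)}\]
satisfy
\begin{equation}\label{eqn31}
(1-\alpha)P\leq\eps/2,\qquad 2\lambda\tau\leq\eta b^{-2},\qquad 2\tau<\eps.
\end{equation}
The last parameter is a large integer $m\geq3$. Let $k=m/\tau\in\mathbb Z$ and $\rho=1/k$. We call a square \emph{large} if its side is $\rho$, and \emph{small} if its side is $\rho/\lambda$.

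First, along the bottom of $\square$ we place, from left to right,
\[Mm\text{ pairs (large, small)},\qquad m\text{ large squares},\qquad Mm\text{ pairs (small, large)}.\]
Their sides add up to $1$. The $m$ middle squares form the \emph{gate} of this side. They belong to the grid of mesh $\rho$, since $M/\lambda\in\mathbb Z$. We copy this row to the other sides by symmetry, each corner square being shared by two rows.

Next, we add the following squares of the grid of mesh $\rho$.

1. Those in $[3\rho,1-3\rho]^2\setminus\big((m+3)\rho,1-(m+3)\rho\big)^2$. They form $m$ concentric cycles, which we call \emph{lanes}.

2. Those in $[\frac{1-\tau}2,\frac{1+\tau}2]\times[\rho,3\rho]$ and its images under $\msG$. They join the gates to the lanes.

3. The square $[2\rho,3\rho]^2$ and its images under $\msG$. Each of these four \emph{pendant} squares meets the other squares in a single vertex.

4. Those in $[(m+3)\rho,1-(m+3)\rho]^2$ that meet $K_0$.

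Since $K_0$ is connected, symmetric and contains $\partial\square$, these squares define an LSC $K$. Its Hausdorff distance to $K_0$ is at most $(m+3)\rho\leq2\tau<\eps$. Let $A$ be the set of squares in the four rows that are neither corner squares nor gate squares. Then $\#A\leq16Mm\leq8k$. A square in $A$ meets only its two neighbors in the row, and both have the other size.

\begin{theorem}\label{thm31}
If $m$ is large enough, then $2-\eps<d_H<2$ and the following hold.

(a). Let $1<p\leq P$. The factors of any self-similar $p$-energy on $K$ satisfy
\[r_i>\rho_i^{\,p-2+\eps}\ \text{ for some }i,\qquad r_j<\rho_j^{\,p-1-\eps}\ \text{ for some }j.\]
In particular, $K$ has no standard self-similar $p$-energy.

(b). For the heat kernel of any regular conservative irreducible Dirichlet form on $L^2(K,\mu)$, the bound \eqref{eqn23} implies $\beta<d_H+\eps$, and the bound \eqref{eqn24} implies $\beta\geq d_H+1-\eps$. In particular, they cannot hold with the same $\beta$.
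\end{theorem}

We prepare the proof with three lemmas. The first provides many disjoint crossings of $K$. By the \emph{$n$-gate} of a side we mean the $m^n$ squares $\square_w$, $|w|=n$, with all letters of $w$ in the gate of that side.

\begin{lemma}\label{lemma32}
For $n\geq1$ and any two distinct sides of $\square$, there are $m^n$ pairwise disjoint sequences of distinct words of length $n$, with all letters large, leading from one $n$-gate to the other. Each has at most $(4k)^n$ terms, and consecutive squares in it share a side.
\end{lemma}
\begin{proof}
Let $n=1$. Number the lanes from outside to inside, and the squares of each gate counterclockwise. The $l$-th sequence starts at square $m+1-l$ of the first gate and goes straight in to lane $l$. It follows this lane counterclockwise until it faces square $l$ of the second gate, and then goes straight out. These sequences are nested, hence disjoint, and have at most $3k+m+2(m+3)\leq4k$ terms.

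Each square $\square_i$ in such a sequence is entered through one side and left through another, where the outer side is used at the two ends. To pass from $n$ to $n+1$, replace $\square_i$ by the images under $F_i$ of the level $n$ sequences between these two sides. Along the common side of two large squares, the squares of the two $n$-gates face each other in pairs, so the pieces can be concatenated.
\end{proof}

The other two lemmas produce a nonconstant function with very small oscillation sums. For $i\in A$ in the bottom or top row, let $\pi_i(t)$ be the first coordinate of $F_i(t,0)$. A \emph{plateau} is an interval $\pi_v(I)$, where $v$ is a possibly empty word in the letters of $A$ from the bottom row, and $I$ is one of
\[[0,\tau],\qquad[\tfrac12-\tau,\tfrac12+\tau],\qquad[1-\tau,1].\]
A function $\gamma$ on $[0,1]$ is \emph{flat} if it is constant on each plateau. In that case $\gamma(1-\cdot)$ and all $\gamma\circ\pi_i$ are flat too.

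\begin{lemma}\label{lemma33}
There are nondecreasing functions $\phi_1,\phi_2:\mathbb R\to[0,1]$, rising from $0$ to $1$ on $[0,\eta]$ and on $[\frac12,\frac12+\eta]$ respectively, such that $\phi_j(t)$ and $\phi_j(\lambda t)$ are flat on $[0,1]$. They are $\alpha$-H\"older with a constant depending only on $b$ and $\eta$.
\end{lemma}
\begin{proof}
Consider all the intervals $a\pi_v(I)$ with $a\in\{1,\lambda\}$. Say that one has rank $l$ if its length lies in $(\eta b^{-l-1},\eta b^{-l}]$. By \eqref{eqn31}, all ranks are positive. Fix $a$, $I$ and $l$. Since $\rho\leq1/b$, none of the corresponding words $v$ extends another. So the intervals $a\pi_v([0,1])$ have disjoint interiors, and their lengths exceed $\eta b^{-l-1}/(2\tau)\geq\eta b^{-l+1}$. A closed interval of length $\eta b^{-l+1}$ meets at most two of them. It therefore meets at most $12$ intervals of rank $l$ in all, and these meet at most $36$ of its $b$ equal closed subintervals.

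Start from $[0,\eta]$ or $[\frac12,\frac12+\eta]$ with mass $1$. At step $l$, in each surviving interval keep $b-36$ subintervals that miss all intervals of rank $l$, and share the mass equally among them. The limit measure gives no mass to any $a\pi_v(I)$, and mass at most $3b^{-l\alpha}$ to any interval of length $\eta b^{-l}$. We take its distribution function.
\end{proof}

Let $\mcH$ be the space of functions on $\partial\square$ that are flat and $\alpha$-H\"older on each side and take the same value at the four midpoints. Write $[g]$ for the largest of the four H\"older seminorms of $g\in\mcH$.

\begin{lemma}\label{lemma34}
There is $C_1\geq1$, independent of $m$, such that each $g\in\mcH$ has a continuous extension to $\bigcup_i\partial\square_i$ with the following properties. For $i\notin A$, it is constant on $\partial\square_i$, equal to a value of $g$ on $\partial\square$. For $i\in A$, we have $g\circ F_i\in\mcH$ and $[g\circ F_i]\leq C_1\rho^\alpha[g]$.
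\end{lemma}
\begin{proof}
On a corner square use the value of $g$ at that corner. On all other squares outside $A$ use the common value at the midpoints. This agrees with $g$ on $\partial\square$, by flatness.

For a square $i$ in a row, let $\xi_i$ be the value of $g$ at the midpoint of its outer side. Let $i$ be small, let $j$ be one of its two large neighbors, let $z$ be their common point on $\partial\square$, and let $\nu$ be the inward unit normal there. Put
\[g\big(z+\tfrac{t\rho}{\lambda}\nu\big)=g(z)+(\xi_i-g(z))\phi_1(t)+(\xi_j-\xi_i)\phi_2(t),\qquad0\leq t\leq\lambda.\]
This defines $g$ on a side of $\square_i$, where $t\leq1$, and on a side of $\square_j$. It is flat on both. Since $\eta\leq\frac12$ and $\frac12+\eta\leq\frac\lambda2$, it equals $\xi_i$ at the midpoint $t=\frac12$ of the first and $\xi_j$ at the midpoint $t=\frac\lambda2$ of the second. If $j\notin A$, then the outer sides of $i$ and $j$ lie in one plateau. Hence $g(z)=\xi_i=\xi_j$, and the formula agrees with the constant on $\partial\square_j$.

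There remains the inner side of each $i\in A$. If $y_0,y_1$ are the values already given at its ends, we use
\[t\mapsto\xi_i+(y_0-\xi_i)(1-\phi_1(t))+(y_1-\xi_i)(1-\phi_1(1-t)),\qquad0\leq t\leq1,\]
which is flat and equals $\xi_i$ at $t=\frac12$. All the differences appearing as coefficients in the two formulas are at most $2\rho^\alpha[g]$ in absolute value, so the bound follows from Lemma \ref{lemma33}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm31}]
Take $m$ so large that
\begin{equation}\label{eqn32}
\tau k^\eps>4^P,\qquad8(\lambda C_1)^Pk^{-\eps/2}\leq\tfrac12 .
\end{equation}
There are at least $mk=\tau k^2$ large squares, so $k^{2-d_H}\leq1/\tau<k^\eps$ and $d_H>2-\eps$. Also $d_H<2$, as for any LSC. Put $\kappa=C_1\rho^\alpha$. By \eqref{eqn31} and \eqref{eqn32}, we have $\kappa<1$ and
\begin{equation}\label{eqn33}
\sum_{i\in A}\rho_i^{-(p-1-\eps)}\kappa^p\leq8(\lambda C_1)^Pk^{(1-\alpha)p-\eps}\leq\tfrac12,\qquad1<p\leq P.
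\end{equation}

We first construct the function announced above. Let $g_\emptyset\in\mcH$ be equal to $\phi_1(t)+\phi_1(1-t)$ on each side. It is not constant. Iterating Lemma \ref{lemma34}, we obtain functions $g_v\in\mcH$ with $[g_v]\leq C\kappa^n$ for $v\in A^n$, and a constant for each cell $K_{vi}$ with $v\in A^n$, $i\notin A$. Choose any continuous extensions $h_v$ of $g_v$ to $K$ with $\osc(h_v,K)\leq C[g_v]$. Let $u_n=h_v\circ F_v^{-1}$ on $K_v$ for $v\in A^n$, and let $u_n$ be given by the constants on the rest of $K$. Then $u_n\in C(K)$ and $\|u_{n+1}-u_n\|_\infty\leq C\kappa^n$. The uniform limit $u$ does not depend on the choice of the $h_v$, and it equals $g_\emptyset$ on $\partial\square$. Moreover,
\begin{equation}\label{eqn34}
\osc(u,K_v)\leq C\kappa^{n}\ \text{ for }v\in A^n,\qquad\osc(u,K_v)=0\ \text{ for }v\notin\textstyle\bigcup_nA^n.
\end{equation}

For (a), let $\mcE$ be a self-similar $p$-energy with $1<p\leq P$.\vspace{0.2cm}

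\noindent\textit{Claim 1.} $r_i>\rho_i^{\,p-2+\eps}$ for some $i$.\vspace{0.2cm}

\textit{Proof of Claim 1.} We start by showing that
\begin{equation}\label{eqn35}
|f(q_j)-f(q_l)|^p\leq C\mcE(f),\qquad\forall f\in C(K),\ 1\leq j,l\leq4.
\end{equation}
Otherwise, by (E3), there are continuous $0\leq f_n\leq1$ with $f_n(q_j)=0$, $f_n(q_l)=1$ and $\mcE(f_n)\to0$. One of the pendant squares, say $\square_i$, meets the other squares only at $F_iq_j$. Extend $f_n\circ F_i^{-1}$ from $K_i$ to $K$ by zero. These functions are continuous, and their energies tend to $0$ by \eqref{eqn22}. Since $\mcE$ is convex and lower semicontinuous, each weak limit point in $L^p$ has zero energy. It is then constant, and so it is zero. Thus $\int f_n\,d\mu\to0$. The same argument applied to $1-f_n$ and $q_l$ gives $\int f_n\,d\mu\to1$, a contradiction.

Take $f\in\mcF\cap C(K)$ equal to $0$ on the left side and $1$ on the right side. Along each sequence of Lemma \ref{lemma32} between these sides, \eqref{eqn35} gives $\sum_w\mcE(f\circ F_w)^{1/p}\geq c$. By H\"older's inequality, $\sum_w\mcE(f\circ F_w)\geq c(4k)^{-n(p-1)}$. If the claim were false, \eqref{eqn22} would yield
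\[\mcE(f)\geq c\,k^{n(p-2+\eps)}m^n(4k)^{-n(p-1)}=c\,(4^{1-p}\tau k^\eps)^n\]
for all $n$, which is impossible by \eqref{eqn32}.\vspace{0.2cm}

\noindent\textit{Claim 2.} $r_j<\rho_j^{\,p-1-\eps}$ for some $j\in A$.\vspace{0.2cm}

\textit{Proof of Claim 2.} Suppose not. Then \eqref{eqn33} gives
\begin{equation}\label{eqn36}
\sum_{i\in A}r_i^{-1}\rho^{\alpha p}\leq\sum_{i\in A}r_i^{-1}\kappa^p\leq\tfrac12.
\end{equation}
We show in three steps that $\mcE(u)=0$, contrary to (E2).

1. Let $\gamma$ be a flat function on $[0,1]$ with finite $\alpha$-H\"older seminorm $[\gamma]$. We construct $B\gamma\in C(K)$ such that
\begin{equation}\label{eqn37}
B\gamma(x)=\gamma(x_1)\text{ on }\partial\square,\qquad\osc(B\gamma,K)\leq C[\gamma],\qquad\mcE(B\gamma)\leq C[\gamma]^p.
\end{equation}
Fix $h,h'\in\mcF\cap C(K)$ with $h=0$ for $x_1\leq\rho$, $h=1$ for $x_1\geq\frac14$, $h'=0$ for $x_1\leq\frac34$, and $h'=1$ for $x_1\geq1-\rho$. Put
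\[B_0\gamma=\gamma(0)+\big(\gamma(\tfrac12)-\gamma(0)\big)h+\big(\gamma(1)-\gamma(\tfrac12)\big)h',\]
so that $\mcE(B_0\gamma)\leq C_2[\gamma]^p$ for a constant $C_2$. Define $B_{n+1}\gamma=\big(B_n(\gamma\circ\pi_i)\big)\circ F_i^{-1}$ on $K_i$ when $i\in A$ lies in the bottom or top row, and $B_{n+1}\gamma=B_0\gamma$ on the other cells. By flatness, $B_0\gamma(x)=\gamma(x_1)$ on the corner and gate cells of these two rows. By induction, $B_n\gamma$ is therefore continuous and equals $\gamma(0)$ and $\gamma(1)$ on the left and right sides. Induction with \eqref{eqn22} and \eqref{eqn36} also gives $\mcE(B_n\gamma)\leq2C_2[\gamma]^p$ and
\[\|B_{n+1}\gamma-B_n\gamma\|_\infty+\sup_{x\in\partial\square}|B_n\gamma(x)-\gamma(x_1)|\leq C\rho^{n\alpha}[\gamma].\]
The limit satisfies \eqref{eqn37}, by lower semicontinuity. The same construction works with the two coordinates exchanged.

2. Let $g\in\mcH$. On $K_i$ with $i\notin A$, let $Hg$ be the constant of Lemma \ref{lemma34}. For $i\in A$, let $Hg=(B\gamma_i)\circ F_i^{-1}$ on $K_i$, where $\gamma_i$ is the restriction of $g\circ F_i$ to the outer side, and the coordinates are exchanged in the left and right rows. Then $Hg$ is a continuous extension of $g$, with $\osc(Hg,K)\leq C[g]$ and $\mcE(Hg)\leq C[g]^p$.

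3. Use $h_v=Hg_v$ in the definition of $u_n$. By \eqref{eqn22} and \eqref{eqn36},
\[\mcE(u_n)\leq C\Big(\sum_{i\in A}r_i^{-1}\kappa^p\Big)^n\leq C2^{-n},\]
and hence $\mcE(u)=0$.\vspace{0.2cm}

If $r_i=\rho_i^\theta$, the two claims give $p-1-\eps<\theta<p-2+\eps$, which is absurd. This proves (a).

For (b), take $p=2$ and let $\mcE$ be the Dirichlet form. Since it is conservative,
\[\mcE^{(t)}(f):=\frac1{2t}\iint|f(x)-f(y)|^2p_t(x,y)\,d\mu(x)d\mu(y)\]
increases to $\mcE(f)$ as $t\downarrow0$, for each $f\in L^2(K,\mu)$; see \cite[Lemma 1.3.4]{FOT}.\vspace{0.2cm}

\noindent\textit{Claim 3.} The bound \eqref{eqn23} implies $\beta<d_H+\eps$.\vspace{0.2cm}

\textit{Proof of Claim 3.} Take $f\in\mcF$ equal to $0$ for $x_1\leq\rho$ and to $1$ for $x_1\geq1-\rho$, and let $f_w$ be its mean on $K_w$. Let $t=k^{-n\beta}$. If $w,w'$ are consecutive in one of the left to right sequences of Lemma \ref{lemma32}, then $p_t\geq ck^{nd_H}$ on $K_w\times K_{w'}$. Summing over all such pairs,
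\[\mcE(f)\geq c\,k^{n(\beta-d_H)}\sum|f_w-f_{w'}|^2\geq c\,k^{n(\beta-d_H)}m^n(4k)^{-n}.\]
Letting $n\to\infty$, we get $k^{\beta-d_H}\leq4/\tau<k^\eps$.\vspace{0.2cm}

\noindent\textit{Claim 4.} The bound \eqref{eqn24} implies $\beta\geq d_H+1-\eps$.\vspace{0.2cm}

\textit{Proof of Claim 4.} By \eqref{eqn33} and \eqref{eqn34}, $\sum_{v\in W_*}\rho_v^{-(1-\eps)}\osc(u,K_v)^2<\infty$. So $E_r(u)\leq Cr^{1-\eps}$, and Lemma \ref{lemma22} gives
\[\iint_{|x-y|\leq r}|u(x)-u(y)|^2\,d\mu(x)d\mu(y)\leq Cr^{2d_H+1-\eps}\]
for $r\leq1$, and trivially for $r>1$. Splitting $\mcE^{(t)}(u)$ at the radii $2^jt^{1/\beta}$, $j\geq0$, and using \eqref{eqn24}, we find $\mcE^{(t)}(u)\leq Ct^{(d_H+1-\eps)/\beta-1}$. If $\beta<d_H+1-\eps$, then $\mcE(u)=0$, contrary to (E2).
\end{proof}

\section{Existence for large $p$}\label{sec4}
In this section $K$ is an arbitrary LSC.

\begin{theorem}\label{thm41}
Let $p\geq200\rho_*^{-4}$. Then $K$ carries a $\msG$-invariant standard self-similar $p$-energy, with $p-2\leq\theta<p-1$. Its domain is contained in $C(K)$, and for $f\in C(K)$ and $x,y\in K$,
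\[c\sup_{r\leq1}r^{-\theta}E_r(f)\leq\mcE(f)\leq C\liminf_{r\to0}r^{-\theta}E_r(f),\qquad|f(x)-f(y)|^p\leq C|x-y|^\theta\mcE(f).\]
\end{theorem}

Fix such a $p$, and consider the resistance constant
\[\sigma(r)=\sup\big\{\osc(f,K)^p/E_r(f):\ f\text{ bounded and nonconstant}\big\}.\]
Since $K$ is connected, $\sigma(r)\leq(\#\Lambda_r)^{p-1}$. Also $\sigma(r)=1$ for $r\geq1$, and a coordinate function shows that $\sigma(r)\geq cr^{2-p}$ for $r\leq1$. Our aim is to show that $\sigma$ is comparable to a power.

We will use the following smoothing of a bounded function $f$ at a scale $s\leq1$:
\[\tilde f=\frac{\sum_{w\in\Lambda_s}f(F_wq_1)\psi_w}{\sum_{w\in\Lambda_s}\psi_w},\qquad\psi_w=\big(1-s^{-1}\dist(\cdot,K_w)\big)\vee0.\]
With $\omega_v$ as in Lemma \ref{lemma22}, we have $|\tilde f-f|\leq\omega_v$ on $K_v$, and $\tilde f\circ F_v$ is $C\omega_v$-Lipschitz. Each $K_v$ contains at most $C(s/r)^2$ cells of $\Lambda_r$, so
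\begin{equation}\label{eqn41}
\|\tilde f-f\|_\infty^p\leq CE_s(f),\qquad E_r(\tilde f)\leq C(r/s)^{p-2}E_s(f)\quad\text{for }r\leq s.
\end{equation}

\begin{lemma}\label{lemma42}
For $r\leq s\leq1$, bounded $f$ and $x,y\in K$,
\begin{gather}
\sigma(s)\leq C(r/s)^{p-2}\sigma(r),\label{eqn42}\\
E_s(f)\leq C\sigma(r/s)E_r(f),\label{eqn43}\\
|f(x)-f(y)|^p\leq C(|x-y|\vee r)^{p-2}\sigma(r)E_r(f).\label{eqn44}
\end{gather}
In addition, there is $0<\theta'<p-1$ such that for all $r,s\leq1$,
\begin{equation}\label{eqn45}
\sigma(r)\leq C\sigma(s)\sigma(r/s),\qquad\sigma(r)\leq Cr^{-\theta'}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eqn41}, $\osc(f,K)^p\leq C\big((r/s)^{p-2}\sigma(r)+1\big)E_s(f)$. The term $1$ can be absorbed because $\sigma(r)\geq cr^{2-p}$. This proves \eqref{eqn42}, and in particular $\sigma$ is decreasing up to a constant. For $w\in\Lambda_s$ we get $\osc(f,K_w)^p\leq C\sigma(r/s)E_{r/\rho_w}(f\circ F_w)$, and \eqref{eqn21} gives \eqref{eqn43}. The first part of \eqref{eqn45} follows from \eqref{eqn43} if $r\leq s$, and from \eqref{eqn42} otherwise. Since $\sigma(r/s)\leq Cs^{p-2}\sigma(r)$ by \eqref{eqn42}, we obtain \eqref{eqn44} from \eqref{eqn43} and Lemma \ref{lemma22}, with $s=(|x-y|\vee r)\wedge1$.

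For the last bound, let
\[\Delta(f)=\max_j|f(q_j)-f(q_{j+1})|,\qquad q_5=q_1.\]
Estimate $|f(q_1)-f(q_2)|$ along the bottom with weight $1-t$, and along the other three sides with weight $t$. This gives $|f(q_1)-f(q_2)|\leq\sum_ia_i\Delta(f\circ F_i)$, the sum being over the squares that meet $\partial\square$. Here $a_i=1$ for the two bottom corners, $a_i=1-t$ for the other bottom squares, and $a_i\leq2t$ for the rest. Let $L>0$ be the total side length of the bottom squares that are not corners, and let $p'=p/(p-1)$. For small $t>0$,
\[\sum_ia_i^{p'}\rho_i\leq1-L+L(1-t)^{p'}+3(2t)^{p'}<1.\]
So $\sum_ia_i^{p'}\rho_i^{\theta'/(p-1)}\leq1$ for some $0<\theta'<p-1$. By H\"older's inequality and symmetry, $\Delta(f)^p\leq\sum_i\rho_i^{-\theta'}\Delta(f\circ F_i)^p$. Normalize $E_r(f)=1$ and iterate. For each prefix $v$ of a word in $\Lambda_r$, we get
\[\Delta(f\circ F_v)\leq C(\rho_v/r)^{\theta'/p}.\]
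A point of $\partial\square_v$ is reached from a vertex of $\square_v$ by following at most $N$ sides of squares in each generation below $v$, with a final step inside one cell of $\Lambda_r$. Summing a geometric series, $\osc(f,\partial\square_v)\leq C(\rho_v/r)^{\theta'/p}$. Finally, since $\bigcup_i\partial\square_i$ is connected, any point of $K$ is reached from $q_1$ through the boundaries of at most $N$ squares in each generation, again with a final step in a cell of $\Lambda_r$. Hence $\osc(f,K)\leq Cr^{-\theta'/p}$.
\end{proof}

The next lemma is the only place where we need more than $p>2$. Put $\delta=\rho_*/4$.

\begin{lemma}\label{lemma43}
Let $x,y\in\partial\square$ with $|x-y|\geq\delta$. Suppose that $f$ is H\"older continuous on $K$ with exponent $\zeta=1-2/p$, and that $f(F_w\Gamma x)=f(F_w\Gamma y)$ for all $w\in W_*$ and $\Gamma\in\msG$. Then $f$ is constant.
\end{lemma}
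\begin{proof}
Let $Q=\sup_w\rho_w^{-\zeta}\Delta(f\circ F_w)<\infty$. Let $z,z'$ lie on one side of $\square_w$, where $|w|\leq1$. The open segment between them is covered by the maximal sides of squares $\square_{wv}$ contained in the closed segment. There are at most $2/\rho_*$ of these for each value of $|v|$, and they have $\rho_{wv}\leq2^{-|v|}$. Thus $\sum\rho_{wv}=|z-z'|$ and $\sum\rho_{wv}^{1/2}\leq7/\rho_*$. For $0<t\leq1$ we have $t^\zeta-t\leq\frac2pt^{3/4}\log\frac1t\leq\frac3pt^{1/2}$. By continuity of $f$,
\begin{equation}\label{eqn46}
|f(z)-f(z')|\leq Q\sum\rho_{wv}^\zeta\leq Q\Big(|z-z'|+\frac{21}{p\rho_*}\Big).
\end{equation}

We claim that one can travel from $q_1$ to $q_2$ by jumps between pairs $F_w\Gamma x$, $F_w\Gamma y$ and by at most $2/\rho_*$ segments of the above kind, whose total length is at most $1-\rho_*\delta$. Let $a,a'$ be the side lengths of the first two squares along the bottom, and let $z=(a,0)$. Up to symmetry and exchange of $x$ and $y$, there are three cases.

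\textit{Case 1: $x$ and $y$ lie on the bottom side.} Walk along the bottom and jump once. This saves length $|x-y|\geq\delta$.

\textit{Case 2: $x=(s,0)$ and $y=(0,t)$, with $s\geq t$.} Then $2s\geq\delta$. Walk along the bottom to $z-(as,0)$, jump to $z+(0,at)$, walk to $z+(0,a't)$, jump to $z+(a's,0)$, and walk on to $q_2$. This saves $(a+a')s-|a-a'|t\geq2s\rho_*\geq\rho_*\delta$.

\textit{Case 3: $x=(0,s)$ and $y=(1,t)$, with $s\leq t$ and $s+t\leq1$.} In each bottom square, walk up the left side, jump across, and walk down the right side. The total length is $s+t$. Use the reflected pair in the second square, so that the first jump ends at $z+(0,at)$ and the second starts at $z+(0,a't)$. Walking directly between these two points saves at least $2t\rho_*$. The remaining length is at most $(s+t)(1-\rho_*)\leq1-\rho_*$.

By the claim and \eqref{eqn46},
\[|f(q_1)-f(q_2)|\leq\chi Q,\qquad\text{where }\chi=1-\frac{\rho_*^2}4+\frac{42}{p\rho_*^2}<1.\]
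Each function $\rho_w^{-\zeta}f\circ F_w\circ\Gamma$ satisfies the hypotheses of the lemma, with a value of $Q$ that is no larger. Hence $Q\leq\chi Q$, and $Q=0$. By \eqref{eqn46} applied to these functions, $f$ is constant on every $\partial\square_w$. By connectivity and continuity, it is constant on $K$.
\end{proof}

An \emph{$r$-chain} from $x_0$ to $x_n$ is a sequence $x_0,w^1,x_1,\dots,w^n,x_n$ with $w^j\in\Lambda_r$ and $x_{j-1},x_j\in K_{w^j}$. For $\ell:\Lambda_r\to[0,\infty)$, its \emph{$\ell$-length} is $\sum_j\ell(w^j)$.

\begin{lemma}\label{lemma44}
For each $r>0$ there is $\ell_r:\Lambda_r\to[0,\infty)$ with $\sum_w\ell_r(w)^p\leq C/\sigma(r)$, such that every $r$-chain joining two points of $\partial\square$ at distance at least $\delta$ has $\ell_r$-length at least $1$. For $r\geq1$ we may take $\ell_r=1$.
\end{lemma}
\begin{proof}
We first show that for each $r\leq1$ and each such pair $x,y$, there is a bounded $h$ with $h(x)-h(y)=1$ and $\sigma(r)E_r(h)\leq C$. If not, there are scales $t_n\leq1$ and pairs $(x_n,y_n)\to(x,y)$ such that
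\begin{equation}\label{eqn47}
|h(x_n)-h(y_n)|^p\leq n^{-1}\sigma(t_n)E_{t_n}(h)\qquad\text{for all bounded }h.
\end{equation}
The coordinate functions show that $\sigma(t_n)\to\infty$, so $t_n\to0$. Choose $0\leq f_n\leq1$ with $\osc(f_n,K)=1$ and $E_{t_n}(f_n)\leq2/\sigma(t_n)$. By \eqref{eqn44} and the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a nonconstant function $f$, which is H\"older continuous with exponent $1-2/p$.

Fix $w$ and $\Gamma$. For large $n$, let $g_n=f_n\circ F_w\circ\Gamma$, and let $\tilde g_n$ be its smoothing at scale $t_n/\rho_w$. Since $E_{t_n/\rho_w}(g_n)\leq2/\sigma(t_n)$, \eqref{eqn41} gives $\|\tilde g_n-g_n\|_\infty\to0$ and $\sigma(t_n)E_{t_n}(\tilde g_n)\leq C$. Applying \eqref{eqn47} to $\tilde g_n$, we get $f(F_w\Gamma x)=f(F_w\Gamma y)$. This contradicts Lemma \ref{lemma43}.

By \eqref{eqn44}, there is $r_*\in(0,1)$ such that for $r<r_*$, the function $h$ above satisfies $h(x')-h(y')\geq\frac12$ whenever $|x'-x|,|y'-y|<r_*$. Cover the compact set of pairs by finitely many such neighborhoods, independently of $r$, and let $h_1,\dots,h_J$ be the corresponding functions. We take $\ell_r(w)=2\sum_j\osc(h_j,K_w)$ for $r<r_*$, and $\ell_r=1$ for $r\geq r_*$.
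\end{proof}

\begin{lemma}\label{lemma45}
For each $r>0$, every $1$-Lipschitz function $g$ on $\partial\square$ has a bounded extension $f$ to $K$ with $E_r(f)\leq C/\sigma(r)$.
\end{lemma}
\begin{proof}
We may assume $r\leq1$. For $w\in\Lambda_r$, put
\[\ell(w)=\sum\rho_v\,\ell_{r/\rho_v}(w'),\]
the sum being over all factorizations $w=vw'$ such that $\square_v$ meets $\partial\square$; empty factors are allowed. Among these words $v$, those with $2^{-j-1}<\rho_v\leq2^{-j}$ do not extend one another, and there are at most $C2^j$ of them. By \eqref{eqn45}, $1/\sigma(r/\rho_v)\leq C\rho_v^{-\theta'}/\sigma(r)$. Since $\theta'<p-1$, Minkowski's inequality gives
\begin{equation}\label{eqn48}
\Big(\sum_w\ell(w)^p\Big)^{1/p}\leq C\sum_{j\geq0}\Big(\frac{2^{-j(p-1-\theta')}}{\sigma(r)}\Big)^{1/p}\leq C\sigma(r)^{-1/p}.
\end{equation}

We claim that an $r$-chain from $x_0\in\partial\square$ to $x_n\in\partial\square$ has $\ell$-length at least $d/2$, where $d=|x_0-x_n|$. By splitting the chain, we may assume that $x_1,\dots,x_{n-1}\notin\partial\square$ and $d>0$. Put $t=2d/\rho_*$. If $t\geq1$, then $d\geq\delta$, and the term $v=\emptyset$ contributes at least $1\geq d/2$. If $t\leq r$, then $\ell(w^1)\geq\rho_{w^1}>2d$.

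Let $r<t<1$. The vertices on $\partial\square$ of the squares of $\Lambda_t$ are more than $2d$ apart. So one of $x_0,x_n$, say $x_0$, is at distance at least $d/2$ from all of them. Then $x_0$ lies in only one square $\square_v$ of $\Lambda_t$. It lies on a side of $\square_v$ contained in $\partial\square$, at distance at least $d/2$ from the other three sides. Let $j\geq1$ be the first index such that $x_j$ is not in the interior of $\square_v$. The words $w^1,\dots,w^j$ all begin with $v$, and $x_j\in\partial\square_v$. Either $j=n$, or $x_j$ lies on one of the other three sides. In both cases $|x_j-x_0|\geq d/2\geq\delta\rho_v$. By Lemma \ref{lemma44} applied inside $K_v$, the chain has $\ell$-length at least $\rho_v>2d$. The claim follows.

Let $D(x,y)$ be the infimum of the $\ell$-lengths of $r$-chains from $x$ to $y$, with $D(x,x)=0$, and put
\[f(x)=\inf_{y\in\partial\square}\big(g(y)+2D(x,y)\big).\]
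By the claim, $f=g$ on $\partial\square$. Since $\osc(f,K_w)\leq2\ell(w)$ for $w\in\Lambda_r$, the lemma follows from \eqref{eqn48}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm41}]
Let $f$ be bounded, let $r\leq s\leq1$, and let $\tilde f$ be the smoothing of $f$ at scale $s$. For each $v\in\Lambda_s$, extend $\tilde f\circ F_v|_{\partial\square}$ by Lemma \ref{lemma45} at scale $r/\rho_v$, and transfer the result to $K_v$. The pieces agree with $\tilde f$ on the boundaries of the squares, so they define a function $f_{r,s}$ on $K$. By the definition of $\sigma$, we have $\osc(f_{r,s},K_v)\leq C\omega_v$. By \eqref{eqn45}, $\sigma(r/s)\leq C\sigma(r/\rho_v)$. So Lemma \ref{lemma22} gives
\begin{equation}\label{eqn49}
\|f_{r,s}-f\|_\infty^p\leq CE_s(f),\qquad E_r(f_{r,s})\leq CE_s(f)/\sigma(r/s).
\end{equation}

\noindent\textit{Claim 1.} There is $\theta\in[p-2,p-1)$ with $cr^{-\theta}\leq\sigma(r)\leq Cr^{-\theta}$ for $r\leq1$.\vspace{0.2cm}

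\textit{Proof of Claim 1.} By \eqref{eqn49}, $\sigma(s)\leq C\big(\sigma(r)/\sigma(r/s)+1\big)$, and the term $1$ can be absorbed by \eqref{eqn42}. Together with \eqref{eqn45}, this shows that the locally bounded function $t\mapsto\log\sigma(e^{-t})$, $t\geq0$, is additive up to a bounded error. By Fekete's lemma it stays within bounded distance of some $\theta t$. The bounds $cr^{2-p}\leq\sigma(r)\leq Cr^{-\theta'}$ give the range of $\theta$.\vspace{0.2cm}

Put $\mathcal N(f)=\sup_{r\leq1}r^{-\theta}E_r(f)$ and $\mcF=\{f\in C(K):\mathcal N(f)<\infty\}$. By \eqref{eqn43} and Lemma \ref{lemma22},
\begin{equation}\label{eqn410}
\mathcal N(f)\leq C\liminf_{r\to0}r^{-\theta}E_r(f),\qquad|f(x)-f(y)|^p\leq C|x-y|^\theta\mathcal N(f).
\end{equation}
Since $E_r(f)=\sum_iE_{r/\rho_i}(f\circ F_i)$ for $r<1$, a continuous $f$ lies in $\mcF$ if and only if all $f\circ F_i$ do.\vspace{0.2cm}

\noindent\textit{Claim 2.} $\mcF$ is dense in $C(K)$.\vspace{0.2cm}

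\textit{Proof of Claim 2.} Let $f$ be $1$-Lipschitz, and fix $s$. By \eqref{eqn43} and \eqref{eqn49}, $t^{-\theta}E_t(f_{r,s})\leq Cs^{-\theta}E_s(f)$ for $r\leq t\leq1$. By \eqref{eqn44}, $f_{r,s}$ converges uniformly to a continuous function along some sequence $r\to0$. The limit belongs to $\mcF$, and its distance from $f$ is at most $CE_s(f)^{1/p}\leq Cs^{1-2/p}$. Now let $s\to0$.\vspace{0.2cm}

It remains to define the energy. For $f\in\mcF$, let
\[e(f)=\sum_{v\in W_*}\rho_v^{-\theta/2}\sum_{i=1}^N\sum_{j=1}^4|f(F_vq_j)-f(F_{vi}q_j)|^p,\qquad\mcE_r(f)=\sum_{w\in\Lambda_r}\rho_w^{-\theta}e(f\circ F_w).\]
Telescoping along an address gives $\osc(f,K)^p\leq Ce(f)$, so $\mcE_r(f)\geq cr^{-\theta}E_r(f)$ for $r\leq1$. Let $\bar\rho=\max_i\rho_i$. Each word $v$ with $\rho_v\leq r$ lies in $\Lambda_{r\bar\rho^{\,l}}$ for some $l\geq0$, so
\[\mcE_r(f)\leq Cr^{-\theta/2}\sum_{l\geq0}(r\bar\rho^{\,l})^{-\theta/2}E_{r\bar\rho^{\,l}}(f)\leq C\mathcal N(f).\]
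Let $\LIM$ be a Banach limit, that is, a translation invariant linear functional on the bounded functions of $t\geq0$ which lies between $\liminf$ and $\limsup$. Define
\[\mcE(f)=\LIM_{t\to\infty}\mcE_{e^{-t}}(f)\quad\text{for }f\in\mcF,\qquad\mcE=\infty\quad\text{on }L^p(K,\mu)\setminus\mcF.\]
By \eqref{eqn410}, $\mcE$ is comparable to $\mathcal N$. This gives (E2) and the estimates in the theorem, and Claim 2 is (E4). Convexity, $p$-homogeneity, (E3) and $\msG$-invariance pass from $\mcE_r$ to $\mcE$. For $r<1$ we have $\mcE_r(f)=\sum_i\rho_i^{-\theta}\mcE_{r/\rho_i}(f\circ F_i)$, so translation invariance yields \eqref{eqn22} with $r_i=\rho_i^\theta$.

Finally, $\mcF$ is complete in the norm $(\|f\|_{L^p}^p+\mcE(f))^{1/p}$, because this norm controls the uniform norm and $\mathcal N$ is lower semicontinuous under uniform convergence. Clarkson's inequality
\[\mcE(f+g)+\mcE(f-g)\leq2^{p-1}\big(\mcE(f)+\mcE(g)\big)\]
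also passes from $\mcE_r$ to $\mcE$, so $\mcF$ is uniformly convex and hence reflexive. A sequence of bounded energy that converges in $L^p$ therefore has a subsequence converging weakly in $\mcF$ to the same limit. Thus $\mcE$ is lower semicontinuous on $L^p(K,\mu)$, and (E1) holds.
\end{proof}

\begin{remark}
The pendant squares of Section \ref{sec3} are used only to prove \eqref{eqn35}, which is what allows us to treat energies that are not $\msG$-invariant. Part (b) of Theorem \ref{thm31} remains true, with the same proof, if they are deleted.
\end{remark}

\begin{remark}
By Theorems \ref{thm31} and \ref{thm41}, the set of exponents $p$ for which an LSC has no standard self-similar $p$-energy is always bounded, and it can contain any given bounded subset of $(1,\infty)$. We do not know whether it is always an interval; compare question (ii) in \cite[Section 1]{CC}. Also, Theorem \ref{thm31}(a) does not exclude all self-similar energies. It excludes those for which the numbers $\log r_i/\log\rho_i$ lie in an interval of length $1-2\eps$.
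\end{remark}

\end{document}
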